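\documentclass[abstracton]{scrartcl}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that no countable planar graph is universal for topological minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lehner proved that if every countable planar graph is a topological minor of a countable graph $G$, then $G$ has an infinite complete minor and contains a subdivision of every finite complete graph. In particular, $G$ is not planar, a fact which Krill independently derived from a theorem of Pach.

We give a short proof of Lehner's theorem which uses no earlier result on universal graphs. Its main step is a uniqueness lemma, proved by looking at the neighbours of a single component. The corresponding theorems of Pach and of Huynh et al.\ for the subgraph relation follow from the same argument.
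\end{abstract}

\section{Introduction}

A graph is \emph{universal} for a class of graphs if all members of the class are contained in it. Whether such a graph can be found inside the class depends on the containment relation. For countable planar graphs, Pach \cite{pach} settled a problem of Ulam by showing that there is none for the subgraph relation. Diestel and Kühn \cite{diestelkuhn} constructed one for the minor relation, and asked about the intermediate case of topological minors \cite[Problem 6]{diestelkuhn}. The answer was found independently by Krill \cite{krill} and Lehner \cite{lehner}.

\begin{theorem}
\label{thm:main}
No countable planar graph has all countable planar graphs as topological minors.
\end{theorem}

Krill's proof is a brief reduction to Pach's theorem, which it takes as given. Lehner obtains Theorem \ref{thm:main} from the much stronger statement below. Its analogue for subgraphs is due to Huynh, Mohar, \v{S}\'amal, Thomassen, and Wood \cite{huynh}.

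\begin{theorem}
\label{thm:cliques}
Suppose that every countable planar graph is a topological minor of the countable graph $G$. Then
\begin{enumerate}[label=(\arabic*)]
    \item $K_{\aleph_0}$ is a minor of $G$, and
    \item $K_t$ is a topological minor of $G$ for every $t \in \mathbb N$.
\end{enumerate}
\end{theorem}

The aim of this note is to prove both theorems from scratch by a simpler argument. The overall plan is that of Huynh et al.: among uncountably many triangulations in $G$, find one with infinitely many disjoint \emph{jumps}, that is, paths between non-adjacent vertices, and use the jumps to let paths cross. In \cite{lehner}, most of the work goes into finding these paths. They are produced one at a time, by a recursion through nested uncountable families of embeddings with a case analysis at each step \cite[Lemma 3.4]{lehner}.

We replace this recursion by Lemma \ref{lem:unique}. It implies that a triangulated grid whose jumps all meet a finite set is determined by finitely many vertices and edges, so that $G$ has room for only countably many such grids. The reason is that a component of $G$ outside the grid and the finite set can attach to the grid only at a clique, hence at no more than three vertices, and three vertices do not separate a second grid. No induction is involved, and the two grids are never matched up vertex by vertex. In Section \ref{sec:unique}, this lemma and Euler's formula give Theorem \ref{thm:main}, and with it Pach's theorem. Section \ref{sec:cliques} adds some explicit routing along rows and columns to obtain Theorem \ref{thm:cliques}.

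Several other ingredients are borrowed. Replacing each edge by infinitely many parallel paths is a device of both \cite{krill} and \cite{lehner}, and our notion of a carried graph is a variant of Krill's auxiliary graph of infinitely connected pairs. Bastide et al.\ \cite{bastide} find jumps by comparing two overlapping triangulated grids in their finite version of the result of \cite{huynh}. The last step, from permutations of paths to complete minors and topological minors, follows \cite{lehner}.

\section{Preliminaries}

Our terminology is that of \cite{diestel}. Graphs are simple, $\mathbb N = \{1,2,\dots\}$, and a \emph{separator} of $H$ is a set $Z \subseteq V(H)$ for which $H-Z$ is disconnected. Apart from basic properties of finite planar graphs, we quote only the following fact, see Dirac and Schuster \cite{dirac}.

\begin{theorem}
\label{thm:compact}
If every finite subgraph of a countable graph $H$ is planar, then so is $H$.
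\end{theorem}

Let $G$ and $H$ be graphs with $V(H) \subseteq V(G)$; the edges of $H$ need not be edges of $G$. An \emph{$H$-path} is a non-trivial path in $G$ which meets $V(H)$ precisely in its two ends. It is a \emph{jump} of $H$ if these ends are not adjacent in $H$. We say that $G$ \emph{carries} $H$ if for every edge $uv$ of $H$ and every finite $S \subseteq V(G)$, some $H$-path from $u$ to $v$ has no inner vertex in $S$.

\begin{lemma}
\label{lem:carry}
If every countable planar graph is a topological minor of $G$, then $G$ carries an isomorphic copy of every countable planar graph $H$.
\end{lemma}

\begin{proof}
Replace each edge of $H$ by $\aleph_0$ internally disjoint paths of length $2$. The result is planar by Theorem \ref{thm:compact}, so $G$ contains a subdivision of it. Identify the vertices of $H$ with their images in this subdivision. The ends of each edge of $H$ are then joined by infinitely many internally disjoint $H$-paths, and a finite set meets the interiors of only finitely many of them.
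\end{proof}

\begin{lemma}
\label{lem:matching}
Suppose that $G$ carries a countable graph $H$, and that no finite set of vertices meets all jumps of $H$. Then there is an infinite set $M$ of disjoint pairs of non-adjacent vertices of $H$ such that $H+M$ is a topological minor of $G$.
\end{lemma}

\begin{proof}
Enumerate the edges of $H$. In step $i \in \mathbb N$, first join the ends of the $i$-th edge, if there is one, by an $H$-path with no inner vertex on an earlier path. Then choose a jump disjoint from all earlier paths. The chosen paths are internally disjoint $H$-paths, so we may let $M$ consist of the pairs of ends of the chosen jumps.
\end{proof}

\section{No countable planar graph is universal}
\label{sec:unique}

Let $H$ be carried by $G$. A finite set $S \subseteq V(G)$ \emph{pins} $H$ if it meets $V(H)$, every jump of $H$, every $K_4$ in $H$, and every separator of $H$ of size at most $3$. As $S$ does not meet the empty set, a pinned graph is connected.

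\begin{lemma}
\label{lem:unique}
Let $H$ and $H'$ be infinite graphs, both carried by $G$ and both pinned by $S$. If $H$ and $H'$ have the same edges with an end in $S$, then $H = H'$.
\end{lemma}

\begin{proof}
Suppose that $v \in V(H') \setminus V(H)$. Then $v \notin S$, since otherwise the edges of $H'$ at $v$ would be edges of $H$. Let $C$ be the component of $G - (V(H) \cup S)$ containing $v$, and let $Z$ be the set of its neighbours in $V(H) \setminus S$. Any two vertices of $Z$ are joined by an $H$-path through $C$. This path misses $S$, so it is not a jump. Thus $Z$ is a clique of $H - S$, and $|Z| \leq 3$.

It follows that $H' - Z$ is connected. It contains both $v$ and a vertex of $S$, so it has an edge $uw$ with $u \in C$ and $w \notin C$. Since $u \notin V(H)$, this is not an edge of $H$, and therefore $w \notin S$. As $G$ carries $H'$, there is a path from $u$ to $w$ in $G - (S \cup Z)$. This is impossible, because $S \cup Z$ contains all neighbours of $C$.

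Hence $V(H') \subseteq V(H)$, and by symmetry $V(H') = V(H)$. In particular, $H'$-paths and $H$-paths are the same. The ends of any edge of $H' - S$ are thus joined by an $H$-path which misses $S$, so they are adjacent in $H$. This shows that $H' \subseteq H$, and by symmetry $H' = H$.
\end{proof}

We apply the lemma to the following graphs. A \emph{triangulated grid} arises from the square grid on $\mathbb Z^2$ by adding exactly one diagonal to each unit square. For $t \in \mathbb N$ and $1 \leq j \leq t$, let
\[
    I_j = \{(j-1)t+1, \dots, jt\}.
\]
A \emph{$t$-grid} arises from a triangulated grid by contracting each of the $t$ \emph{blocks} $I_j \times I_j$ to a vertex $z_j$, called a \emph{hub}. Every $t$-grid is locally finite, and planar by Theorem \ref{thm:compact}. The hubs will become the branch vertices of $K_t$. For Theorem \ref{thm:main} and the first part of Theorem \ref{thm:cliques} we only need $1$-grids, which are just triangulated grids.

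\begin{observation}
\label{obs:grids}
Let $t \in \mathbb N$.
\begin{enumerate}[label=(\arabic*)]
    \item \label{itm:hubs}
    In a $t$-grid, every $K_4$ and every separator of size at most $3$ contains a hub.
    \item \label{itm:many}
    There are uncountably many pairwise non-isomorphic $t$-grids.
\end{enumerate}
\end{observation}

\begin{proof}
A $K_4$ without a hub would be a unit square with both diagonals. Now delete a set $Z$ of at most three points from the square grid. One of the four axis-parallel rays starting at any remaining point misses $Z$, and leads to the connected exterior of a large square containing $Z$. So the remaining graph is connected, and if $Z$ misses the blocks, it stays connected when they are contracted. This proves \ref{itm:hubs}.

For \ref{itm:many}, let $A \subseteq \mathbb N$. Use the diagonal of slope $-1$ in the squares with lower left corner $(t^2+3n,t^2)$ for $n \in A$, and the diagonal of slope $1$ everywhere else. Among the vertices at distance at least $2$ from the set of hubs, the corners of these exceptional squares are precisely those of degree other than $6$. For the square corresponding to $n$, their distances from the set of hubs lie in $\{3n,3n+1,3n+2\}$. Hence $A$ can be recovered from the abstract graph and its set of hubs. A countable graph has only countably many sets of $t$ vertices, so each isomorphism type occurs for only countably many $A$.
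\end{proof}

\begin{lemma}
\label{lem:jumps}
Let $G$ be as in Theorem \ref{thm:cliques}, and let $t \in \mathbb N$. There are a $t$-grid $H$ and an infinite set $M$ of disjoint pairs of non-adjacent vertices of $H$ such that $H+M$ is a topological minor of $G$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:carry} and Observation \ref{obs:grids}\,\ref{itm:many}, $G$ carries uncountably many distinct copies of $t$-grids. If a finite set meets all jumps of such a copy $H$, then adding the hubs gives a set $S$ which pins $H$, by Observation \ref{obs:grids}\,\ref{itm:hubs}. By Lemma \ref{lem:unique}, $H$ is determined by $S$ and its finitely many edges with an end in $S$. Since $V(G)$ is countable, this accounts for only countably many copies. Apply Lemma \ref{lem:matching} to any other one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a countable graph with all countable planar graphs as topological minors. Apply Lemma \ref{lem:jumps} with $t=1$, let $uv \in M$, and take a rectangle in $H$ with $u$ and $v$ in its interior. Contract the grid cycle immediately surrounding the rectangle to one vertex, and delete everything outside this cycle. This turns $H$ into a finite plane triangulation in which $u$ and $v$ are not adjacent. By Euler's formula, adding $uv$ makes it non-planar. So $G$ has a non-planar minor.
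\end{proof}

\section{Complete minors and topological minors}
\label{sec:cliques}

We first move the additional edges into a half-plane. The \emph{height} of a point of $\mathbb Z^2$ is its second coordinate; \emph{row} $n$ consists of the points of height $n$, and \emph{column} $x$ of those with first coordinate $x$. A \emph{$t$-half-grid} is a graph consisting of
\begin{itemize}
    \item the subgraph $U$ of a triangulated grid induced by the points of height at least $0$,
    \item vertices $z_1, \dots, z_t$, where $z_j$ is joined to $(x,0)$ for every $x \in I_j$, and
    \item further edges, called \emph{chords}, between non-adjacent vertices of $U$, such that for every $n$ some chord has both ends above row $n$.
\end{itemize}

\begin{lemma}
\label{lem:half}
Let $G$ be as in Theorem \ref{thm:cliques}, and let $t \in \mathbb N$. Then some $t$-half-grid is a topological minor of $G$.
\end{lemma}

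\begin{proof}
It suffices to find a subdivided $t$-half-grid in the graph $H+M$ from Lemma \ref{lem:jumps}. Let $u_1v_1, u_2v_2, \dots$ be the edges of $M$ not incident to a hub. The maps $(x,y) \mapsto (y,x)$ and $(x,y) \mapsto (t^2+1-x,t^2+1-y)$ take $t$-grids to $t$-grids, and can be combined to turn any of the four axis directions upwards. Since the $u_i$ are distinct, we may therefore assume, after passing to a subsequence, that their heights tend to infinity. We may further assume that the heights of the $v_i$ either tend to infinity or are bounded above. Fix an integer $h > t^2$, which in the second case exceeds the height of every $v_i$.

Let $U$ be the subgraph of $H$ induced by the points of height at least $h$. For each $j$ and each $x \in I_j$, join $z_j$ to $(x,h)$ along column $x$. Up to a vertical translation, this provides everything except the chords. In the first case, the edges $u_iv_i$ with both ends in $U$ serve as chords.

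In the second case, we combine these edges in pairs. For $N \geq h$, the set
\[
    L_N = \{(x,y) \in \mathbb Z^2 \mid y < h \text{ and } \max(|x|,|y|) > N\}
\]
is connected in $H$, misses everything used so far, and contains all but finitely many $v_i$. Choose $v_i, v_l \in L_N$ such that the heights of $u_i$ and $u_l$ exceed $N$ and differ by at least $2$. A path from $v_i$ to $v_l$ in $L_N$, extended by $u_iv_i$ and $u_lv_l$, is a subdivided chord with both ends above row $N$. Repeat this infinitely often, each time increasing $N$ so that $L_N$ misses the earlier paths.
\end{proof}

By an \emph{$m$--$n$-linkage} we mean a family of disjoint paths from row $m$ to row $n$ whose inner vertices are points of height strictly between $m$ and $n$. The next observation allows us to move paths sideways and to cross two of them.

\begin{observation}
\label{obs:routing}
The following hold in every triangulated grid.
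\begin{enumerate}[label=(\arabic*)]
    \item \label{itm:shift}
    For all integers $m$, $a_1 < \dots < a_k$, and $b_1 < \dots < b_k$, there is an $m$--$(m+k+1)$-linkage joining $(a_i,m)$ to $(b_i,m+k+1)$ for $1 \leq i \leq k$.
    \item \label{itm:cross}
    Let $R$ be the subgraph induced by a rectangle $[a,b] \times [c,d]$, and let $u$ and $v$ be non-adjacent vertices in its interior. Then $R + uv$ contains two disjoint paths joining the two pairs of opposite corners of $R$.
\end{enumerate}
\end{observation}

\begin{proof}
For \ref{itm:shift}, the $i$-th path goes up column $a_i$, along one row, and up column $b_i$. It uses row $m+i$ if $b_i < a_i$, and row $m+k+1-i$ otherwise. Of two paths moving in the same direction, the one in front moves first, so they do not meet. Any other two paths use disjoint sets of columns.

For \ref{itm:cross}, see Figure \ref{fig:cross}. Let $u = (p,q)$. After reflecting and exchanging the coordinates if necessary, either $v$ lies to the right of column $p+1$, or $v = (p+1,q+1)$. One path goes from $(a,c)$ up to row $q$, right to $u$, along $uv$, right to column $b$, and up to $(b,d)$. The other starts by going from $(b,c)$ left to column $p+1$. In the first case it follows this column up to row $d$. In the second case it goes up to $(p+1,q)$, takes the diagonal to $(p,q+1)$, which exists because $u$ and $v$ are not adjacent, and follows column $p$ up to row $d$. In both cases it then goes left to $(a,d)$.
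\end{proof}

\begin{figure}
    \centering
    \begin{tikzpicture}[scale=.7,vertex/.style={inner sep=1.5pt,circle,draw,fill}]
        \draw[lightgray] (0,0) grid (6,4);
        \draw[very thick] (0,0)--(0,1)--(2,1) to[bend left=20] (5,3)--(6,3)--(6,4);
        \draw[very thick,dashed] (6,0)--(3,0)--(3,4)--(0,4);
        \node[vertex,label=below left:$u$] at (2,1){};
        \node[vertex,label=below right:$v$] at (5,3){};
        \begin{scope}[xshift=9cm]
            \draw[lightgray] (0,0) grid (6,4);
            \draw[very thick] (0,0)--(0,1)--(2,1)--(3,2)--(6,2)--(6,4);
            \draw[very thick,dashed] (6,0)--(3,0)--(3,1)--(2,2)--(2,4)--(0,4);
            \node[vertex,label=below left:$u$] at (2,1){};
            \node[vertex,label=above right:$v$] at (3,2){};
        \end{scope}
    \end{tikzpicture}
    \caption{The two cases of Observation \ref{obs:routing}\,\ref{itm:cross}. Unused diagonals are not drawn.}
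    \label{fig:cross}
\end{figure}

\begin{lemma}
\label{lem:permute}
Let $F$ be a $t$-half-grid, let $m \geq 0$, and let $\pi$ be a permutation of $\{1,\dots,k\}$. For some $n > m$, there is an $m$--$n$-linkage in $F$ joining $(i,m)$ to $(\pi(i),n)$ for $1 \leq i \leq k$.
\end{lemma}

\begin{proof}
Vertical paths realise the identity, and linkages can be concatenated. So it is enough to treat the transposition of $j$ and $j+1$. Let $c = m+k+1$. Take a chord with both ends above row $c$, and a rectangle $R = [a,b] \times [c,d]$ with these ends in its interior. Choose $a_1 < \dots < a_k$ with $a_j = a$ and $a_{j+1} = b$.

Join $(i,m)$ to $(a_i,c)$ for all $i$ by Observation \ref{obs:routing}\,\ref{itm:shift}. Continue the paths numbered $j$ and $j+1$ to the opposite corners of $R$ by Observation \ref{obs:routing}\,\ref{itm:cross}, and continue all others vertically to row $d$; their columns miss $R$. Finally, join $(a_i,d)$ to $(i,d+k+1)$ for all $i$, again by Observation \ref{obs:routing}\,\ref{itm:shift}.
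\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cliques}]
By Lemma \ref{lem:half}, it suffices to show that every $t$-half-grid $F$ has $K_{\aleph_0}$ as a minor and $K_t$ as a topological minor.

For the first part, we treat the pairs of distinct positive integers one after another. At each stage we have disjoint paths $P_1, \dots, P_k$ which end at $(1,m), \dots, (k,m)$ in some order, and otherwise lie below row $m$. Initially $k = m = 0$. To treat a pair $i<j$, first add the one-vertex paths $(k+1,m), \dots, (j,m)$ if $j > k$. Then extend all paths by Lemma \ref{lem:permute} so that $P_i$ and $P_j$ end at neighbouring vertices of a row. In the limit we obtain infinitely many disjoint rays with an edge between any two. These are the branch sets of a $K_{\aleph_0}$ minor.

For the second part, let $x_{ij} = (i-1)t+j \in I_i$ for $1 \leq i,j \leq t$. These numbers are distinct, so some permutation $\pi$ of $\{1, \dots, t^2\}$ satisfies $|\pi(x_{ij}) - \pi(x_{ji})| = 1$ for all $i \neq j$. Apply Lemma \ref{lem:permute} to $\pi$ with $m=0$. The paths starting at $(x_{ij},0)$ and $(x_{ji},0)$ begin at neighbours of $z_i$ and $z_j$, respectively, and their last vertices are adjacent. They therefore combine to a path from $z_i$ to $z_j$. These paths, for $i<j$, are internally disjoint and form a subdivision of $K_t$.
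\end{proof}

\begin{remark}
Besides countability, we have only used that $G$ carries a copy of every $t$-grid. A graph carries each of its subgraphs, so the proof also applies to countable graphs containing all connected locally finite planar graphs as subgraphs. For topological minors, the vertices of infinite degree introduced in Lemma \ref{lem:carry} cannot be dispensed with: Lehner \cite[Section 4]{lehner} constructs a countable planar graph which has every connected locally finite planar graph as a topological minor.
\end{remark}

\end{document}
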